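\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem*{out}{Outline}

\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Metastable desuspension, cell by cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Klein's theorem that an $r$-connected
spectrum $E$ of dimension at most $3r+2$, $r\ge 1$, is a suspension
spectrum exactly when a class in $[E,\Sigma D_2(E)]$ vanishes.
The space is built one skeleton at a time, by homotopy excision.
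The same induction gives Klein's enumeration of the desuspensions.
No results from the calculus of functors are needed.
\end{abstract}
\maketitle

\section{Introduction}

A spectrum whose cells lie in the stable range is a suspension
spectrum for a simple reason: Freudenthal's theorem desuspends its
attaching maps one after another. Beyond that range the procedure can
fail even for a suspension spectrum, because a poor choice at one cell
may obstruct a later one.

\begin{ques}
Can the choices be made so that the induction continues through the
metastable range?
\end{ques}

We will see that they can, provided that a single class vanishes.
This gives a new proof of the following theorem of Klein
\cite[Th.~A]{Klein}. Here $D_2(E)=(E\wedge E)_{h\Z_2}$, and
$\dim E\le n$ means that $E$ is weakly equivalent to a CW spectrum
having no cells above dimension $n$.

\begin{bigthm}[Existence]\label{A}
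Every spectrum $E$ has a natural class
$$
\delta_E\in[E,\Sigma D_2(E)]\,,
$$
and this class vanishes if $E$ is weakly equivalent to a suspension
spectrum. The converse holds when $E$ is $r$-connected, $r\ge1$, and
$\dim E\le 3r+2$.
\end{bigthm}

A \emph{desuspension} of $E$ is a based space $Y$ together with a weak
equivalence $h\colon\Si Y\to E$. Let $\Theta_E$ be the set obtained
from the desuspensions by identifying $(Y,h)$ with $(Z,g)$ whenever
$h\simeq g\circ\Si f$ for some map $f\colon Y\to Z$. The companion to
Theorem \ref{A}, also due to Klein \cite[Th.~B]{Klein}, computes this
set.

\begin{bigthm}[Enumeration]\label{B}
A choice of basepoint in $\Theta_E$ determines a based function
$$
\phi\colon\Theta_E\to[E,D_2(E)]\,.
$$
For $E$ $r$-connected, $r\ge1$, this function is surjective when
$\dim E\le3r+2$ and bijective when $\dim E\le 3r+1$. In the latter
case it makes $\Theta_E$ an abelian group.
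\end{bigthm}

The idea is to desuspend a map along with the spectrum. In the range of
Theorem \ref{A}, the vanishing of $\delta_E$ provides a section
$\sigma\colon E\to\Si X$ of the counit, where $X=\Oi E$. Suppose that
the restriction of $\sigma$ to a skeleton has been written as the
stabilization of a map $Z\to X$. We attach the next cells to $Z$ using
the relative groups $\pi_*(X,Z)$ in place of $\pi_*(Z)$. Since $\sigma$
is $(2r+1)$-connected, the relative groups which occur surject onto
their stable counterparts through degree $(2r+1)+r+1=3r+2$. Thus every
cell lifts, and any lift will do.

\subsection*{Remarks}
Klein's proof also begins with $\sigma$. He forms the homotopy pullback
$Y$ of $\Oi\sigma$ and the unit $X\to\Oi\Si X$, in the manner of
Ganea's work on co-$H$-spaces \cite{Ganea} (see also \cite{KP}). He then
shows that $\Si Y\to E$ is $(3r+2)$-connected, using the dual
Blakers--Massey theorem and a further estimate for the cofiber of
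$\Si\Oi\sigma$. Finally he cuts $Y$ down by a chain-level truncation
lemma. Theorem \ref{B} is obtained there from a relative version of the
obstruction and of this argument. Proposition \ref{cells} below
replaces all of these steps. The remaining ingredient of Klein's proof
is the quadratic approximation to $\Si\Oi$, which he takes from the
Goodwillie tower (\cite[Lem.~3.2]{Klein}, \cite{AK}; compare Milgram
\cite{Milgram}). We prove it directly, in Proposition \ref{quadratic}.

Inductive desuspension is an old method; compare Berstein and Hilton
\cite{BH}. Its relation to $\delta_E$ is discussed in \cite[\S9]{Klein}
in terms of James--Hopf invariants of attaching maps. The point of the
present paper is that, over $\Oi E$, no such invariants arise.

More recently, Heuts \cite[Th.~0.3]{Heuts} and Blomquist and Harper
\cite{BlH} have characterized the suspension spectra of all
$1$-connected spaces, by means of infinite systems of coherences.
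Nervo \cite{Nervo} studies the quadratic stage of Heuts' theory. Klein
\cite[\S4]{Klein2} extends the two theorems to spectra with a group
action, using truncation and the Goodwillie tower of the identity.
We use none of these results. The spectral sequence and the
localization theorem of \cite{Klein} play no part in Theorems \ref{A}
and \ref{B}, and we do not revisit them.

\begin{out}
In \S2 we fix conventions and recall three elementary facts. The
induction over cells is carried out in \S3. Theorems \ref{A} and
\ref{B} are proved in \S4 and \S5. In \S6 we check that our $\delta_E$
and $\phi$ are the ones Klein defined.
\end{out}

\section{Preliminaries}

Spaces are based and have the homotopy type of CW complexes. Fibers,
cofibers, smash products and realizations are derived. Functors and
natural transformations are homotopy coherent; the reader may take
them in the sense of \cite{HA}.

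\subsection*{Spaces}
A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$
and surjective on $\pi_k$. By the Hurewicz theorem, a map $p$ of
$1$-connected spaces is $k$-connected if and only if $\Si p$ is. We
write $\pi_k(p)$ for the relative homotopy groups of a map $p$ of spaces
or of spectra.

\begin{lem}\label{excision}
Let $p\colon Z\to X$ be an $\ell$-connected map with $Z$
$r$-connected, where $\ell\ge r\ge1$. Then
$\pi_k(p)\to\pi_k(\Si p)$ is onto for $k\le\ell+r+1$.
\end{lem}

\begin{proof}
Make $p$ the inclusion of a subcomplex. The map in question is
$$
\pi_k(X,Z)\to\pi_k(X/Z)\to\pi_k(\Si (X/Z))\,.
$$
The first arrow is onto for $k\le \ell+r+1$ by homotopy excision
\cite[Prop.~4.28]{Hatcher}. As $X/Z$ is $\ell$-connected, the second is
onto for $k\le2\ell+1$ by Freudenthal's theorem
\cite[Cor.~4.24]{Hatcher}.
\end{proof}

\subsection*{Spectra}
A map of spectra is $k$-connected exactly when its cofiber is. Put
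$L(E)=\Si\Oi E$, and let $F(E)$ be the fiber of the counit $\epsilon$.
Thus there is a cofiber sequence
\begin{equation}\label{counit}
F(E)\to L(E)\xrightarrow{\ \epsilon\ }E
\xrightarrow{\ \partial\ }\Sigma F(E)\,.
\end{equation}
A \emph{section} is a class $\sigma\in[E,L(E)]$ with
$\epsilon\sigma=1$. Sections exist if and only if $\partial=0$.
A desuspension $(Y,h)$ determines the section
$$
\sigma_h=\Si\hat h\circ h^{-1}\,,
$$
where $\hat h\colon Y\to\Oi E$ is adjoint to $h$.

\begin{lem}\label{fiber}
If $E$ is $r$-connected, $r\ge1$, then $F(E)$ is $(2r+1)$-connected.
Hence $\epsilon$ is $(2r+2)$-connected and every section is
$(2r+1)$-connected.
\end{lem}

\begin{proof}
Let $X=\Oi E$. The stabilization map $\pi_i(X)\to\pi_i(\Si X)$ is right
inverse to $\epsilon_*$, so its cokernel is $\pi_iF(E)$. This vanishes
for $i\le 2r+1$ by Freudenthal's theorem. The cofiber of a section is
$F(E)$.
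\end{proof}

\begin{lem}\label{CW}
If $C$ is an $r$-connected spectrum and $\dim C\le n$, where $n>r$,
then $C$ has a CW model with cells in dimensions $r+1,\dots,n$ only.
\end{lem}

\begin{proof}
Let $B$ be the $(n-1)$-skeleton of a CW model with no cells of
dimension $\le r$. The homology of $C/B$ is concentrated in degree $n$.
It is free, because the sequence
$0\to H_n(C)\to H_n(C/B)\to H_{n-1}(B)$ is exact and both $H_n(C)$ and
$H_{n-1}(B)$ are free. By the Hurewicz theorem $C/B$ is a wedge of
$n$-spheres, so $C$ is obtained from $B$ by attaching $n$-cells.
\end{proof}

\section{Desuspending a factorization}

Let $p\colon U\to V$ be a map of spaces or of spectra. A family of
classes in $\pi_k(p)$ is represented by a square
$$
\begin{CD}
\bigvee S^{k-1} @>>> U\\
@VVV @VVpV\\
\bigvee D^k @>>> V
\end{CD}
$$
and so determines a factorization $U\to U\cup\bigvee D^k\to V$ of $p$.
Up to weak equivalence under $U$ and over $V$, the factorization depends
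only on the classes. Being a homotopy pushout, it is preserved by $\Si$.

\begin{prop}\label{cells}
Let $m>r\ge1$, and let $f\colon A\to X$ be a map of $r$-connected
spaces. Suppose that $\Si f$ is homotopic to a composite
$$
\Si A\xrightarrow{\ u\ }E\xrightarrow{\ \sigma\ }\Si X
$$
in which $\sigma$ is $m$-connected and the cofiber of $u$ has dimension
$\le m+r+1$. Then there are a factorization
$A\xrightarrow{i}Z\xrightarrow{p}X$ of $f$ and a weak equivalence
$g\colon\Si Z\to E$ such that
$$
g\circ\Si i\simeq u\qquad\text{and}\qquad\sigma\circ g\simeq\Si p\,.
$$
\end{prop}

\begin{proof}
Put $n=m+r+1$. Since $m>r$, the spectrum $E$ is $r$-connected, and
hence so is the cofiber of $u$. Give the cofiber a CW structure as in
Lemma \ref{CW}, and pull its skeleta back to $E$. This factors $u$ as
$$
\Si A=E^r\to E^{r+1}\to\cdots\to E^n=E\,,
$$
where $E^k$ is obtained from $E^{k-1}$ by attaching $k$-cells. We
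construct factorizations $A\to Z^k\xrightarrow{p_k}X$ of $f$, with $Z^k$
$r$-connected, together with weak equivalences $\Si Z^k\simeq E^k$ under
$\Si A$ and over $\Si X$. Start with $Z^r=A$.

Suppose $Z^{k-1}$ has been constructed, where $r<k\le n$. Then
$\Si p_{k-1}$ is identified with the composite
$$
E^{k-1}\to E\xrightarrow{\ \sigma\ }\Si X
$$
of a $(k-1)$-connected map and an $m$-connected one. Therefore $p_{k-1}$
is $\ell$-connected, where $\ell=\min(k-1,m)$. For either value of the
minimum we have $\ell\ge r$ and $k\le\ell+r+1$. By Lemma
\ref{excision}, the map
$$
\pi_k(p_{k-1})\to\pi_k(\Si p_{k-1})
$$
is onto.

The $k$-cells of $(E^k,E^{k-1})$, mapped to $\Si X$ by $\sigma$, give a
family of classes in $\pi_k(\Si p_{k-1})$. The factorization which this
family determines is $E^{k-1}\to E^k\to\Si X$. Lift each class to
$\pi_k(p_{k-1})$, and let $Z^{k-1}\to Z^k\to X$ be the factorization
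determined by the lifts. Then $\Si Z^k\simeq E^k$ under $E^{k-1}$ and
over $\Si X$. Since $k>r$, the space $Z^k$ is again $r$-connected.
This completes the induction, and we take $Z=Z^n$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection*{Definition of the obstruction}
We need the following known description of $F(E)$. It is proved at the
end of this section.

\begin{prop}\label{quadratic}
There is a natural map $\theta\colon F(E)\to D_2(E)$, defined for all
spectra, which is $(3r+3)$-connected when $E$ is $r$-connected,
$r\ge1$.
\end{prop}

\begin{defn}
The class $\delta_E$ is the composite
$$
E\xrightarrow{\ \partial\ }\Sigma F(E)
\xrightarrow{\ \Sigma\theta\ }\Sigma D_2(E)\,.
$$
\end{defn}

\begin{proof}[Proof of Theorem \ref{A}]
If $E$ has a desuspension then it has a section, so $\partial=0$ and
$\delta_E=0$.

Conversely, let $E$ be $r$-connected, with $r\ge1$, $\dim E\le3r+2$ and
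$\delta_E=0$. The fiber of $\Sigma\theta$ is $(3r+3)$-connected, so every
map from $E$ to it is null. Hence $\partial=0$, and there is a section
$\sigma\colon E\to\Si\Oi E$. By Lemma \ref{fiber}, Proposition
\ref{cells} applies with $A=*$, $X=\Oi E$ and $m=2r+1$. It gives a weak
equivalence $\Si Z\to E$.
\end{proof}

\subsection*{Construction of $\theta$}
We use the standard construction of the Tate diagonal (compare
\cite[\S10]{Klein}, \cite[\S III.1]{NS}). Consider the norm cofiber
sequence
$$
D_2(E)\to H(E)\to T(E)\,,
$$
where $H(E)=(E\wedge E)^{h\Z_2}$ and $T(E)=(E\wedge E)^{t\Z_2}$. The
functor $T$ preserves finite wedges and suspension
\cite[Prop.~III.1.1]{NS}. Indeed, the Tate construction vanishes on
induced $\Z_2$-spectra, and both the cross term of
$(E\vee E')^{\wedge2}$ and the cofiber of the diagonal
$S^1\to S^1\wedge S^1$ are induced.

The diagonal of $\Oi E$, followed by $\epsilon\wedge\epsilon$, is a
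$\Z_2$-invariant map $L(E)\to E\wedge E$. It defines a natural map
$\Delta\colon L(E)\to H(E)$. For a functor $G$ with $G(*)\simeq *$, put
$$
PG(E)=\hocolim_n\,\Sigma^{-n}G(\Sigma^nE)\,.
$$
Then $PT\simeq T$. Also $L(E)\to PL(E)$ is identified with $\epsilon$,
since an $\Omega$-spectrum $\{E_n\}$ is the homotopy colimit of the
spectra $\Sigma^{-n}\Si E_n$. Applying $P$ to the composite
$L\to H\to T$ therefore gives the right-hand square of a natural map of
cofiber sequences
\begin{equation}\label{ladder}
\begin{CD}
F(E) @>>> L(E) @>\epsilon>> E\\
@V\theta VV @V\Delta VV @VV\tau V\\
D_2(E) @>>> H(E) @>>> T(E)\,.
\end{CD}
\end{equation}
We define $\theta$ to be the induced map of fibers.

\subsection*{Completion of the proof}
Let $R(E)$ be the cofiber of $\theta$. We must show that $R(E)$ is
$(3r+3)$-connected when $E$ is $r$-connected. The argument is a
comparison of cross effects, of a kind familiar from \cite{Goodwillie}.

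\medskip\noindent{\it Step 1: wedges.}
For a functor $G$ with $G(*)\simeq*$, let $G(E|E')$ be the cofiber of the
split injection $G(E)\vee G(E')\to G(E\vee E')$. It is trivial for the
identity functor and for $T$. By \eqref{ladder}, $R(E|E')$ is thus the
cofiber of
\begin{equation}\label{cross}
\Delta\colon L(E|E')\to H(E|E')\,.
\end{equation}
Put $X=\Oi E$ and $X'=\Oi E'$, so that $\Oi(E\vee E')\simeq X\times X'$.
The source of \eqref{cross} is $\Si(X\wedge X')$. The target is
$E\wedge E'$, the projection onto it being
$$
H(E\vee E')\to(E\vee E')\wedge(E\vee E')
\xrightarrow{\ \mathrm{pr}\wedge\mathrm{pr}'\ }E\wedge E'\,.
$$
Now the diagonal of $X\times X'$, followed by
$\mathrm{pr}\wedge\mathrm{pr}'$, is the quotient map to $X\wedge X'$.
Hence \eqref{cross} is the map
$$
\epsilon\wedge\epsilon\colon L(E)\wedge L(E')\to E\wedge E'\,.
$$
If $E$ and $E'$ are $r$-connected, this is the smash product of two
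$(2r+2)$-connected maps of $r$-connected spectra, and so is
$(3r+3)$-connected. Thus $R(E|E')$ is $(3r+3)$-connected. By induction
on $k$, the map of $k$-fold wedges
\begin{equation}\label{wedge}
R(E)^{\vee k}\to R(E^{\vee k})
\end{equation}
is $(3r+3)$-connected. For $k=0,1$ it is a weak equivalence.

\medskip\noindent{\it Step 2: suspension.}
Let $S^1_\bullet=\Delta^1/\partial\Delta^1$ be the simplicial circle, so
that $S^1_k\wedge E=E^{\vee k}$. The canonical map
$$
|G(S^1_\bullet\wedge E)|\to G(\Sigma E)
$$
is a weak equivalence when $G$ is the identity. It is one for $G=D_2$,
since realization commutes with smash products and homotopy orbits. It
is one for $G=L$, since $\Oi(S^1_\bullet\wedge E)$ is the bar
construction on the loop space of the connected space $\Oi\Sigma E$, and
so realizes to that space (\cite[Prop.~1.5]{Segal},
\cite[Prop.~1.4.3.9]{HA}). Consequently it is a weak equivalence for
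$G=F$, and then for $G=R$.

The maps \eqref{wedge} form a simplicial map
$S^1_\bullet\wedge R(E)\to R(S^1_\bullet\wedge E)$. If $K_\bullet$ is its
cofiber, realization now gives a cofiber sequence
$$
\Sigma R(E)\to R(\Sigma E)\to|K_\bullet|\,.
$$
The $k$-th quotient of the skeletal filtration of $|K_\bullet|$ is a
retract of $\Sigma^kK_k$. By Step 1, $K_0$ and $K_1$ are trivial and
every $K_k$ is $(3r+3)$-connected. Hence $|K_\bullet|$ is
$(3r+5)$-connected, and
$$
\pi_iR(E)\cong\pi_{i+1}R(\Sigma E)\qquad\text{for } i\le3r+3\,.
$$
Apply this in turn to the $(r+n)$-connected spectra $\Sigma^nE$. For
$i\le3r+3$ and all $n\ge0$ we get $\pi_iR(E)\cong\pi_{i+n}R(\Sigma^nE)$.
But $R(\Sigma^nE)$ is $(2r+2n+1)$-connected, because $F(\Sigma^nE)$ and
$D_2(\Sigma^nE)$ are. Taking $n$ large, we find that $\pi_iR(E)=0$.
This proves Proposition \ref{quadratic}. \qed

\section{Proof of Theorem \ref{B}}

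\subsection*{Definition of $\phi$}
If $h\simeq g\circ\Si f$, then $\hat h\simeq\hat g\circ f$, and so
$\sigma_h=\sigma_g$. Thus $(Y,h)\mapsto\sigma_h$ is a function
$$
s\colon\Theta_E\to\{\text{sections of }\epsilon\}\,.
$$
Let $\sigma_0$ be its value at the basepoint. Since \eqref{counit}
splits, $\sigma\mapsto\sigma-\sigma_0$ is a bijection from the set of
sections to $[E,F(E)]$. Define
$$
\phi(Y,h)=\theta\circ(\sigma_h-\sigma_0)\,.
$$
Now let $E$ be $r$-connected, with $r\ge1$ and $\dim E\le3r+2$. By
Proposition \ref{quadratic}, $\theta_*\colon[E,F(E)]\to[E,D_2(E)]$ is
bijective. So it is enough to prove the two assertions for $s$. Both
follow from Proposition \ref{cells}, with $X=\Oi E$ and $m=2r+1$.

\subsection*{Surjectivity}
Given a section $\sigma$, take $A=*$. We obtain a desuspension $(Z,g)$
and a map $p\colon Z\to X$ with $\sigma g\simeq\Si p$. Composing with
$\epsilon$ gives $g\simeq\epsilon\circ\Si p$, that is, $\hat g\simeq p$.
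Hence $\sigma_g=\sigma$.

\subsection*{Injectivity}
As in \cite[\S4]{Klein}, we desuspend relative to a wedge. Assume
$\dim E\le3r+1$, and let $(Y,h)$ and $(Y',h')$ determine the same
section $\sigma$. The spaces $Y$ and $Y'$ are connected and have trivial
first homology. Each therefore maps by a homology isomorphism to a
$1$-connected space, its plus construction \cite[Prop.~4.40]{Hatcher}.
Without changing their classes in $\Theta_E$, we may thus assume that
$Y$ and $Y'$ are $1$-connected, and hence $r$-connected. Take
$$
A=Y\vee Y',\qquad f=(\hat h,\hat h'),\qquad u=(h,h')\,.
$$
Then $\sigma u\simeq\Si f$, because $\sigma=\sigma_h=\sigma_{h'}$. The map
$u$ is equivalent to the fold map $E\vee E\to E$, so its cofiber is
$\Sigma E$, which has dimension $\le3r+2$. We obtain a desuspension
$(Z,g)$ and a map $i\colon Y\vee Y'\to Z$ with
$g\circ\Si i\simeq(h,h')$. The two restrictions of $i$ identify both
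$(Y,h)$ and $(Y',h')$ with $(Z,g)$ in $\Theta_E$. \qed

\section{Loose ends}

\subsection*{Comparison with Klein's definitions}
In \cite[Def.~3.1]{Klein}, $\delta_E$ is the connecting map of the
sequence $D_2(E)\to S_2(E)\to E$, where $S_2$ is the second stage of the
Goodwillie tower of $L$. The function $\phi$ of \cite[\S4]{Klein} is the
difference of the sections of $S_2(E)\to E$ induced by $\sigma_h$ and
$\sigma_0$.

Let $S(E)$ be the homotopy pullback of $H(E)\to T(E)\leftarrow E$. By
\eqref{ladder}, our $\delta_E$ and $\phi$ arise in just this way from the
sequence $D_2(E)\to S(E)\to E$. The functor $S$ is $2$-excisive, being an
extension of the identity by $D_2$. The map $L(E)\to S(E)$ has cofiber
$R(E)$, so $L$ and $S$ agree to second order. It follows from
\cite[Prop.~1.6]{Goodwillie} that $S_2(E)\simeq S(E)$, under $L(E)$ and
over $E$. (One has this first for bounded below $E$, and then for all $E$
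since both functors preserve filtered homotopy colimits.) So the
definitions agree.

The formula for $\delta_E$ as the composite
$E\to T(E)\to\Sigma D_2(E)$ is already in \cite[\S10]{Klein}, where the
underlying ideas are credited to Goodwillie and Kuhn; see also
\cite[\S1.1]{Nervo}.

\subsection*{The stable range}
With $A=X=*$ and $m=r+1$, Proposition \ref{cells} says that an
$r$-connected spectrum of dimension $\le2r+2$ is a suspension spectrum,
and its proof becomes the classical one. The stable and the metastable
theorems are therefore the same induction, carried out over a point in
one case and over $\Oi E$ in the other.

\end{document}
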